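\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title[Regularity of projective surfaces]{Elliptic pencils, ruled joins,\\ and the regularity of projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

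\begin{document}

\begin{abstract}
The Eisenbud--Goto conjecture predicted a linear bound for the Castelnuovo--Mumford regularity of a projective variety in terms of its degree. It holds for curves and is known to fail for singular surfaces. We determine the true order of growth for surfaces. Over any algebraically closed field, the largest regularity of an integral surface of degree $e\ge25$ lies between $e^2/25$ and $e^2/2$. In particular, no linear bound holds. The lower bound is given by rational ruled surfaces in $\bP^4$ that are built from a pencil of plane cubics. We also show that quadratic growth occurs for locally Cohen--Macaulay surfaces that are smooth away from one line.
\end{abstract}

\maketitle

\section*{Introduction}

Castelnuovo--Mumford regularity measures the complexity of a projective variety. It bounds the degrees of the equations and of their syzygies, and it governs the cost of Gr\"obner basis computations, see~\cite{BM}. A basic problem is to control it by the degree of the variety.

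Let $X\subset\bP^n$ be an integral nondegenerate variety of degree $e$ and codimension $c$ over an algebraically closed field, and let $\reg X$ be the regularity of its ideal. Eisenbud and Goto~\cite{EG} conjectured that
\begin{equation}\label{eq:EG}
\reg X\le e-c+1.
\end{equation}
For curves this is the theorem of Gruson, Lazarsfeld and Peskine~\cite{GLP}. In characteristic zero it also holds for smooth surfaces~\cite{Pinkham,Laz} and for normal surfaces with certain mild singularities~\cite{Niu}.

In the opposite direction, McCullough and Peeva~\cite{MP} showed that no polynomial in $e$ bounds $\reg X$ when the dimension is allowed to grow, although some function of $e$ does~\cite{CCMPV}. Choe~\cite{Choe} found families with superlinear growth in every fixed dimension greater than two. The remaining case of singular surfaces was singled out in~\cite{MPsurvey}, and Han and Kwak~\cite{HK} then constructed surfaces in $\bP^4$ that violate~\eqref{eq:EG}.

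This leaves open what should replace~\eqref{eq:EG} in dimension two. To our knowledge, the lower bounds obtained so far for surfaces are linear in $e$. On the other side, the hyperplane section argument of~\cite[Lecture~14]{MumCurves}, combined with~\cite{GLP}, gives an upper bound that is cubic in $e$. We refer to~\cite{BV} for surfaces satisfying additional hypotheses, and to~\cite{BM,Hoa} for bounds in arbitrary dimension.

The goal of this paper is to show that the correct order is quadratic. Our lower bound concerns an invariant that is smaller than the regularity. Let $\eq X$ be the least $m$ such that the forms of degree at most $m$ vanishing on $X$ define $X$ as a scheme. The ideal of $X$ has a minimal generator of degree at least $\eq X$, and so $\eq X\le\reg X$.

\begin{mainthm}[cf.\ Theorem~\ref{thm:lower}]\label{thm:A}
For every $e\ge25$ there is a nondegenerate rational surface $X\subset\bP^4$ of degree $e$ with
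\[
\reg X\ \ge\ \eq X\ >\ \frac{e^2}{25}.
\]
\end{mainthm}

\noindent For comparison, forms of degree $e$ always define $X$ as a set, and they define it as a scheme at its smooth points~\cite{MumQuad}.

The surfaces in Theorem~\ref{thm:A} are obtained as follows. A pencil of plane cubics maps a plane curve $C$ to a line, and we join each point of $C$ to its image. If the cubics of the pencil meet $C$ in $3j-1$ moving points, then the curves of degree $j$ through these points meet each cubic in one more point. That point traces out a section of the associated elliptic surface. The degree of this section is quadratic in the class of $C$, and it forces an equation of quadratic degree on the join.

Our second result says that this is the fastest possible growth. It makes no assumption on the singularities or on the characteristic.

\begin{mainthm}[cf.\ Theorem~\ref{thm:upper}]\label{thm:B}
Every integral nondegenerate surface of degree $e\ge4$ and codimension $c$ satisfies
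\[
\reg X\le\binom{e-c+1}{2}+e-3
\qquad\text{and}\qquad
\reg X\le\binom e2-2.
\]
\end{mainthm}

\noindent Thus the largest regularity of a surface of degree $e\ge25$ lies between $e^2/25$ and $e^2/2$. We do not determine the optimal constant, see Remark~\ref{rem:constant}.

Finally, one might expect the large regularity to be caused by points at which $X$ fails to be Cohen--Macaulay. Replacing plane cubics by elliptic quartic curves shows that such points are not needed.

\begin{mainthm}[cf.\ Theorem~\ref{thm:CM}]
For every $j\ge2$ there is a nondegenerate rational surface $X\subset\bP^5$ of degree $6j$ that is locally Cohen--Macaulay, is smooth away from one line, and satisfies $\reg X\ge\eq X\ge j^2+1$.
\end{mainthm}

\section{Ruled joins}

In this section we fix our conventions and recall the classical passage from a curve in a product of two projective spaces to a ruled surface.

\subsection{Conventions}

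We work over an algebraically closed field $k$ of arbitrary characteristic. Let $M$ be a finitely generated graded module over a standard graded polynomial ring with irrelevant ideal $\fm$. Its \textit{regularity} is
\[
\reg M=\max\{i+m \,:\, H^i_\fm(M)_m\ne0\}.
\]
Equivalently, it is the largest $m-i$ such that $M$ has a minimal $i$th syzygy of degree $m$. For a variety $X\subsetneq\bP^n$ with ideal $I_X$ and homogeneous coordinate ring $R$ we have $\reg X=\reg I_X=\reg R+1$. The number $\reg R$ can be computed over any Noether normalization of $R$ generated by linear forms.

\subsection{From curves to surfaces}

Consider the ring $P=k[s,t,y_0,\dots,y_N]$. We give $s,t$ the bidegree $(1,0)$ and the $y_i$ the bidegree $(0,1)$. An integral subvariety $Z\subset\bP^1\times\bP^N$ has a bihomogeneous prime ideal $I_Z\subset P$. With the total grading, $P$ is the coordinate ring of $\bP^{N+2}$.

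\begin{definition}
The \textit{ruled join} of an integral curve $C\subset\bP^1\times\bP^N$ is the variety $X_C\subset\bP^{N+2}$ whose ideal is $I_C$.
\end{definition}

In other words, $X_C$ is the union of the lines through $(x:0)$ and $(0:y)$ over all $(x,y)\in C$. We write $d_0$ and $d_1$ for the degrees of $\cO_C(1,0)$ and $\cO_C(0,1)$.

\begin{proposition}\label{prop:degree}
The ruled join $X_C$ is an integral surface of degree $d_0+d_1$. It is birational to $C\times\bP^1$.
\end{proposition}

\begin{proof}
Let $\widetilde C$ be the normalization of $C$. The pullback of $\cO(-1,0)\oplus\cO(0,-1)$ to $\widetilde C$ is a subbundle of degree $-d_0-d_1$ in the trivial bundle with fibre $k^2\oplus k^{N+1}$. The associated bundle of lines maps onto $X_C$, and the pullback of the hyperplane class has self-intersection $d_0+d_1$. This map is birational, because a point $(x:y)\in X_C$ with $x\ne0$ and $y\ne0$ is sent back to the point $(x,y)\in C$ by a morphism.
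\end{proof}

\begin{remark}
For smooth curves with birational projections to both factors, the bigraded regularity is linear in $d_0$ and $d_1$, see~\cite{Lozovanu}. In our examples the first projection has large degree.
\end{remark}

\section{Curves on rational elliptic surfaces}

We now place the curve $C$ on an elliptic surface $S$ and study the equations of $C$ that do not vanish on $S$.

\subsection{Two elliptic pencils}\label{sec:pencils}

We treat two cases at once. In the \textit{plane case}, $N=2$, $T=\bP^2$, and $G_0,G_1$ are general cubic forms in the $y_i$. In the \textit{quadric case}, $N=3$, the surface $T\subset\bP^3$ is a smooth quadric, and $G_0,G_1$ are general quadratic forms. In both cases $G_0$ and $G_1$ span an anticanonical pencil on $T$. Let $h$ be the degree of $T$ and let $\delta$ be the degree of a member of the pencil. Thus $(h,\delta)=(1,3)$ in the plane case and $(h,\delta)=(2,4)$ in the quadric case.

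The pencil has $9$, respectively $8$, distinct base points. Moreover, \textit{every member is integral}. Indeed, the non-integral plane cubics form a family of dimension $7$ in $\bP^9$, the non-integral curves of type $(2,2)$ form a family of dimension $6$ in $\bP^8$, and a general line misses these families. Each member is a complete intersection of arithmetic genus one, and its Hilbert function equals $\delta\beta$ in every degree $\beta\ge1$.

The blow-up of $T$ at the base points is the smooth surface
\[
S=\{sG_0+tG_1=0\}\subset\bP^1\times T\subset\bP^1\times\bP^N.
\]
Let $F$ and $H$ be the classes of $\cO_S(1,0)$ and $\cO_S(0,1)$. The fibres of $S\to\bP^1$ are the members of the pencil, and
\[
K_S=-F,\qquad F^2=0,\qquad F\cdot H=\delta,\qquad H^2=h.
\]
For a curve $C\subset S$ we have $d_0=C\cdot F$ and $d_1=C\cdot H$. If $C$ is smooth and rational, then adjunction gives
\begin{equation}\label{eq:adjunction}
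C^2=C\cdot F-2.
\end{equation}

\subsection{The first new equation}

In this subsection we fix an integer $j\ge2$ and an integral curve $C\subset S$ with $d_0=\delta j-1$. Set
\[
a=jd_1-\frac{hj^2+C^2+1}{2}.
\]

\begin{lemma}\label{lem:exists}
There is a form in $I_C\setminus I_S$ of bidegree $(\alpha,j)$ for some $\alpha$.
\end{lemma}

\begin{proof}
Let $K=k(t/s)$. The degree $j$ part of the homogeneous coordinate ring of the generic fibre of $S\to\bP^1$ has dimension $\delta j$ over $K$. After dividing by the $j$th power of a linear form that does not vanish on $C$, we may restrict its elements to $C$. This is a $K$-linear map to the function field $k(C)$, which has dimension $\delta j-1$ over $K$. Take a nonzero element of the kernel and clear denominators.
\end{proof}

\begin{lemma}\label{lem:large}
If $f\in I_C\setminus I_S$ has bidegree $(\alpha,\beta)$ with $\beta\le j$, then $\beta=j$ and $\alpha\ge a$.
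\end{lemma}

\begin{proof}
The divisor of $f$ on $S$ is $C+D$, where $D$ is an effective divisor of class $\alpha F+\beta H-C$. Since $F$ is nef,
\[
0\le D\cdot F=\delta(\beta-j)+1.
\]
Hence $\beta=j$ and $D\cdot F=1$. It follows that $D$ has exactly one component $\Sigma$ dominating $\bP^1$, that this component has multiplicity one, and that it maps isomorphically to $\bP^1$. All fibres are integral, so $D-\Sigma$ is a sum of $m\ge0$ fibres.

By~\eqref{eq:adjunction} we have $\Sigma^2=-1$. Since $(jH-C)\cdot F=1$, this reads
\[
-1=\bigl((\alpha-m)F+jH-C\bigr)^2=2(\alpha-m)+hj^2-2jd_1+C^2.
\]
Therefore $\alpha=a+m\ge a$.
\end{proof}

The last computation is the one that underlies the quadratic height on the sections of an elliptic surface~\cite{Shioda}. Together, the two lemmas give the following estimate.

\begin{proposition}\label{prop:key}
The ruled join $X_C$ is nondegenerate and $\eq X_C\ge a+j$.
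\end{proposition}

\begin{proof}
The ideal $I_S$ contains no linear forms. Since $j\ge2$, Lemma~\ref{lem:large} shows that $I_C$ contains none either.

Let $I'$ be generated by the elements of $I_C$ of total degree less than $a+j$. This ideal is generated by bihomogeneous forms. By Lemma~\ref{lem:large}, each of these generators either lies in $I_S$ or has degree greater than $j$ in the $y_i$. Consequently, every element of $I'$ of bidegree $(\alpha,j)$ lies in $I_S$.

Let $f$ be the form given by Lemma~\ref{lem:exists}. If $I'$ defined $X_C$ as a scheme, then $s^mf$ would lie in $I'$ for some $m$, and hence in $I_S$. This is impossible, because $I_S$ is prime and contains neither $s$ nor $f$.
\end{proof}

\subsection{Graphs of polynomials}

To make $a$ large we need curves with small self-intersection. Graphs of polynomials are enough.

\begin{lemma}\label{lem:graphs}
Let $0\le q\le8$ and $n\ge\max(q,2)$.
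\begin{enumerate}
\item In the plane case there is a smooth rational curve $C\subset S$ with $d_1=n$ and $d_0=2n+1-q$.
\item In the quadric case there is a smooth rational curve $C\subset S$ with $d_1=n+1$ and $d_0=2n+2-q$ such that $C\to\bP^3$ is an embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
In the plane case no three base points are collinear, since otherwise the member of the pencil through a fourth point of their line would contain that line. Fix a base point $p$. Choose affine coordinates $(u,v)$ so that the lines $u=\mathrm{const}$ pass through $p$ and no other base point lies at infinity. In the quadric case, for the same reason, no two base points lie on a line of $T$. Choose product coordinates $(u,v)$ on a chart $\bA^1\times\bA^1\subset T$ containing all base points.

In both cases the chart contains eight base points $(u_i,v_i)$, and the $u_i$ are distinct. Choose a polynomial $\varphi_0$ of degree less than $n$ with $\varphi_0(u_i)=v_i$ for $1\le i\le q$. Choose a polynomial $\psi$ of degree $n$ such that $\psi(u_i)=0$ exactly when $i\le q$. For general $\lambda\in k$, the graph $v=\varphi_0(u)+\lambda\psi(u)$ passes through exactly $q$ of the eight points. Let $\overline C\subset T$ be its closure and let $C\subset S$ be the strict transform of $\overline C$.

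In the plane case $\overline C$ has degree $n$ and multiplicity $n-1$ at $p$. After blowing up $p$ it becomes a section of the ruling, so $C$ is smooth and rational, and $d_0=3n-(n-1)-q$. In the quadric case $\overline C$ is the graph of a morphism $\bP^1\to\bP^1$ of degree $n$. It is a smooth rational curve of degree $n+1$, and $d_0=2(n+1)-q$.
\end{proof}

\section{Bounds on the regularity}

We first apply the preceding construction in the plane case. We then prove an upper bound of the same order for arbitrary surfaces.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
Let $e\ge25$, and write $2e+4=9j+q$ with $0\le q\le8$. There is a nondegenerate rational surface $X\subset\bP^4$ of degree $e$ with
\[
\eq X\ \ge\ \frac{j(2j+q-3)}{2}+1\ >\ \frac{e^2}{25}.
\]
\end{theorem}

\begin{proof}
We have $j\ge6$. Set $n=e+1-3j$. Then $2n=3j+q-2$, so $n\ge8$. Lemma~\ref{lem:graphs}(1) provides a smooth rational curve $C$ with $d_1=n$ and $d_0=3j-1$. By Proposition~\ref{prop:degree}, the surface $X=X_C$ is rational of degree $n+3j-1=e$.

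By~\eqref{eq:adjunction} we have $C^2=3j-3$. Proposition~\ref{prop:key} shows that $X$ is nondegenerate and that
\[
\eq X\ge a+j=j+jn-\frac{j^2+3j-2}{2}=\frac{j(2j+q-3)}{2}+1.
\]
Finally, $2e=9j+q-4$ gives
\[
100(a+j)-4e^2=19j^2+(32q-78)j+100-(q-4)^2\ge19j^2-78j+84>0.\qedhere
\]
\end{proof}

\begin{example}
For $e=25$ we get $\eq X\ge28$, while~\eqref{eq:EG} predicts $\reg X\le24$. For $e=100$ we have $j=22$ and $q=6$, and we get $\eq X\ge518$.
\end{example}

\begin{remark}
Every ruled join is invariant under the one-dimensional torus that scales $s$ and $t$. Thus no linear bound holds for varieties with a torus action of complexity one. Our examples say nothing about~\eqref{eq:EG} for toric varieties, for which see~\cite{MPsurvey,CH}.
\end{remark}

\subsection{The upper bound}

Let $X$ be an integral nondegenerate surface of degree $e\ge4$ and codimension $c$, with homogeneous coordinate ring $R$. Set $\Delta=e-c\ge1$. Choose general linear forms $\theta_0,\theta_1,\theta_2$ and let $A=k[\theta_0,\theta_1,\theta_2]$, with irrelevant ideal $\fm$. Then $R$ is a finite torsion-free $A$-module of rank $e$, and we have a finite morphism $\pi\colon X\to\bP^2$. By Bertini's theorem~\cite[Th\'eor\`eme~6.3]{Jouanolou}, the hyperplane section $Y=X\cap\{\theta_0=0\}$ is an integral curve. Let $g\ge0$ be its arithmetic genus.

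As in~\cite{Laz}, we study $X$ through a finite projection, and as in~\cite{GLP}, we use a presentation that is correct only away from finitely many points. We begin with the generators of $R$. In characteristic zero the next lemma is due to Vasconcelos~\cite{Vas}. The proof we give uses a product over conjugates, like Fogarty's proof of the Noether bound~\cite{Fogarty}. It also uses Hochster's direct summand theorem~\cite{Hochster}: a regular ring containing a field is a direct summand, as a module, of each of its module-finite extension rings.

\begin{lemma}\label{lem:generators}
The $A$-module $R$ is generated in degrees at most $e-1$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $A$. The elements of $R$ act on the $e$-dimensional vector space $R\otimes_A\overline K$ by commuting operators, so they can be made triangular simultaneously. The diagonal entries define $A$-algebra homomorphisms $\gamma_1,\dots,\gamma_e\colon R\to\overline K$. For any $\ell_1,\dots,\ell_e\in R_1$ we obtain
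\begin{equation}\label{eq:product}
\prod_{i=1}^e\bigl(\ell_i\otimes1-1\otimes\gamma_i(\ell_i)\bigr)=0,
\end{equation}
because the $i$th factor maps the $i$th space of the invariant flag into the preceding one.

The ring $B\subset\overline K$ generated by all $\gamma_i(R)$ is finite over $A$. Choose an $A$-linear map $\phi\colon B\to A$ with $\phi(1)=1$, and extend it to a $K$-linear map $\overline K\to K$. Applying $1\otimes\phi$ to~\eqref{eq:product} gives
\[
\sum_{E\subset\{1,\dots,e\}}(-1)^{|E|}\,\phi\Bigl(\prod_{i\in E}\gamma_i(\ell_i)\Bigr)\prod_{i\notin E}\ell_i=0.
\]
This holds in $R\otimes_AK$, and hence in $R$. Its component of degree $e$ shows that $\ell_1\cdots\ell_e\in\fm R$. Therefore $R/\fm R$ vanishes in degrees at least $e$.
\end{proof}

Next we approximate $R$ by a submodule with a single relation. Define
\[
n_0=0,\qquad n_i=\max(1,\,i-c+1)\quad\text{for }1\le i\le e-1,\qquad n_e=\Delta.
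\]
All these numbers are at most $\Delta$, and their sum is $\binom{\Delta+1}{2}+e-1$.

\begin{proposition}\label{prop:submodule}
There is a graded $A$-submodule $M\subset R$ containing $1$ such that $R/M$ has Krull dimension at most $1$ and $M$ has a resolution
\begin{equation}\label{eq:resolution}
0\to A(-b)\to\bigoplus_{i=0}^eA(-n_i)\to M\to0,\qquad b=\binom{\Delta+1}{2}-g.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cF=\pi_*\cO_X$, the sheaf on $\bP^2$ associated with $R$. For $z\in\bP^2$, the fibre $\Gamma_z=\pi^{-1}(z)$ is a finite subscheme of a linear space of dimension $c$. We trivialize $\cO(1)$ near $z$ by a linear form in $A$, and let $W_m(z)$ be the image of $R_m$ in $\cF\otimes k(z)=H^0(\cO_{\Gamma_z})$. The spaces $W_m(z)$ increase strictly until they fill $H^0(\cO_{\Gamma_z})$.

The length of $\Gamma_z$ is always at least $e$, and $\dim W_1(z)\le c+1$. Let $U$ be the set of points at which both inequalities are equalities. It is open: the first equality defines the locus where $\cF$ is locally free, and there the second is a maximal rank condition. We claim that $U$ contains the line $\theta_0=0$. For $z$ on this line, $\Gamma_z$ is a hyperplane section of $Y$, so it has length $e$. Moreover, a hyperplane section of an integral nondegenerate variety $Z$ of positive dimension spans its hyperplane, because $H^1(\mathcal I_Z)=0$. Applying this to $X$ and then to $Y$ proves the claim. It follows that $\bP^2\setminus U$ is finite.

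Fix $z\in U$. Then $\dim W_m(z)\ge\min(e,c+m)$ for $m\ge1$, and so
\begin{equation}\label{eq:growth}
\dim W_{n_i}(z)\ge\min(i+1,e)\qquad\text{for }0\le i\le e.
\end{equation}
Consider tuples $(f_0,\dots,f_e)$ in $V=\prod_iR_{n_i}$. Suppose that the images of the $f_i$ do not span the $e$-dimensional space $H^0(\cO_{\Gamma_z})$. Then for at least two indices $i$, the image of $f_i$ lies in the span of the preceding images, and that span has dimension at most $\min(i,e-1)$. By~\eqref{eq:growth}, once the preceding elements are fixed, this confines $f_i$ to a proper subspace of $R_{n_i}$. Hence such tuples form a subset of codimension at least $2$ in $V$.

The pairs consisting of a point $z\in U$ and a tuple that does not span at $z$ therefore form a closed subset of $U\times V$ of dimension at most $\dim V$. Thus a general tuple generates $\cF$ away from finitely many points. Let $M$ be the submodule generated by such a tuple. It contains the nonzero constant $f_0$, and $\dim R/M\le1$.

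The module $M$ is torsion-free of rank $e$. The kernel of $\bigoplus A(-n_i)\to M$ is therefore reflexive of rank one, and so it is isomorphic to $A(-b)$ for some $b$. The Hilbert polynomials of $M$ and $R$ differ by a constant. Comparing their first differences gives
\[
em+e-\sum_in_i+b=em+1-g,
\]
which is the stated value of $b$.
\end{proof}

It remains to control the quotient $R/M$.

\begin{lemma}\label{lem:quotient}
We have $H^1_\fm(R/M)_m=0$ for $m\ge b+e-4$.
\end{lemma}

\begin{proof}
Let $J\subset A$ be the ideal generated by the entries of the first map in~\eqref{eq:resolution}. Since $M$ is torsion-free, it is free at all primes of height one. Hence $\dim A/J\le1$, where we allow $J=A$. Write $(-)^*=\Hom_A(-,A)$. Dualizing~\eqref{eq:resolution} gives an exact sequence
\[
0\to M^*\to\bigoplus_iA(n_i)\to J(b)\to0.
\]
Dualizing again and using $J^*=A$, we find
\begin{equation}\label{eq:doubledual}
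M^{**}/M\cong\Ext^1_A(J,A)(-b)\cong\Ext^2_A(A/J,A)(-b).
\end{equation}
Since $R/M$ has codimension at least two, $M^{**}=R^{**}\supset R$. In particular, $J$ annihilates $R/M$.

The module $R^{**}$ is the intersection of the localizations of $R$ at the height one primes of $A$. It is therefore a graded domain that is finite over $A$. Such a ring vanishes in negative degrees and equals $k$ in degree zero. As $1\in M$, we get $(M^{**}/M)_m=0$ for $m\le0$. By~\eqref{eq:doubledual} and local duality, the space $(M^{**}/M)_m$ is dual to $H^1_\fm(A/J)_{b-m-3}$. Thus
\[
H^1_\fm(A/J)_m=0\qquad\text{for }m\ge b-3.
\]
By Lemma~\ref{lem:generators}, the module $R/M$ is a quotient of a direct sum of modules $(A/J)(-r)$ with $r\le e-1$. The claim follows because $H^1_\fm$ is right exact on modules of dimension at most one.
\end{proof}

\begin{theorem}\label{thm:upper}
We have $\reg X\le\binom{e-c+1}{2}+e-3$ and $\reg X\le\binom e2-2$.
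\end{theorem}

\begin{proof}
By~\eqref{eq:resolution}, the module $M$ has depth at least two and $\reg M\le\max(\Delta,b-1)$. Consider the local cohomology of the sequence
\[
0\to M\to R\to R/M\to0.
\]
We have $H^0_\fm(R)=0$, and $H^1_\fm(R)$ embeds into $H^1_\fm(R/M)$. For $i\ge2$, the module $H^i_\fm(R)$ is a quotient of $H^i_\fm(M)$. Lemma~\ref{lem:quotient} now gives
\[
\reg R\le\max(\Delta,\;b-1,\;b+e-4)\le\binom{\Delta+1}{2}+e-4,
\]
where we used $g\ge0$ and $e\ge4$. This is the first inequality.

If $c\ge2$, then the first inequality gives $\reg X\le\binom{e-1}{2}+e-3=\binom e2-2$. If $c=1$, then $\reg X=e\le\binom e2-2$.
\end{proof}

\begin{remark}\label{rem:constant}
Theorems~\ref{thm:lower} and~\ref{thm:upper} determine the order of growth but not the leading constant. As $e\to\infty$, they place the largest regularity of a surface of degree $e$ between $(\frac4{81}-o(1))e^2$ and $\frac12e^2$. We do not claim that either constant is optimal.
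\end{remark}

\section{The Cohen--Macaulay setting}

We return to the notation of Subsection~\ref{sec:pencils} and examine the singularities of the ruled join. The condition $d_0=\delta j-1$ has a second consequence: all fibres of $C\to\bP^1$ have the same Hilbert function.

\begin{proposition}\label{prop:CM}
Let $C\subset S$ be an integral curve with $d_0=\delta j-1$. Then $X_C$ is Cohen--Macaulay at every point with $(s,t)\ne(0,0)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider the chart $s=1$. Its coordinate ring is a domain $B=\bigoplus_{\beta\ge0}B_\beta$, graded by the degree in the $y_i$, with $B_0=k[t]$. Each $B_\beta$ is a finitely generated torsion-free $k[t]$-module, and so it is free. For $\beta\ge1$ its rank is at most $\min(\delta\beta,d_0)$. Indeed, $B_\beta\otimes k(t)$ is a quotient of the degree $\beta$ part of the coordinate ring of the generic fibre of $S$, and it embeds into $k(C)$.

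For $\lambda\in k$, let $F_\lambda\subset\bP^N$ be the fibre of $S$ over $t=\lambda$, and let $\Gamma_\lambda=C\cap F_\lambda$. This is a Cartier divisor of degree $d_0$ on an integral curve with trivial dualizing sheaf. The line bundle $\cO_{F_\lambda}(\beta)(-\Gamma_\lambda)$ has degree $\delta\beta-d_0\ne0$. By Riemann--Roch, its space of sections has dimension $\max(0,\delta\beta-d_0)$. Since $F_\lambda$ is a complete intersection, all sections of $\cO_{F_\lambda}(\beta)$ come from forms of degree $\beta$. Therefore the Hilbert function of $\Gamma_\lambda$ equals $\min(\delta\beta,d_0)$ for $\beta\ge1$.

The ring $B/(t-\lambda)$ surjects onto the homogeneous coordinate ring of $\Gamma_\lambda$. By the bound on the ranks, this surjection is an isomorphism. The homogeneous coordinate ring of a finite subscheme of $\bP^N$ is Cohen--Macaulay. Every maximal ideal of $B$ contains one of the nonzerodivisors $t-\lambda$, and so $B$ is Cohen--Macaulay.
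\end{proof}

In the quadric case the remaining points of the join can be made smooth.

\begin{theorem}\label{thm:CM}
For every $j\ge2$ there is a nondegenerate rational surface $X\subset\bP^5$ of degree $6j$ that is locally Cohen--Macaulay, is smooth away from one line, and satisfies $\eq X\ge j^2+1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:graphs}(2) with $n=2j$ and $q=3$. We obtain a smooth rational curve $C$ with $d_1=2j+1$ and $d_0=4j-1$. By~\eqref{eq:adjunction} we have $C^2=4j-3$. Propositions~\ref{prop:degree} and~\ref{prop:key} show that $X=X_C$ is a nondegenerate rational surface of degree $6j$ with
\[
\eq X\ge j+j(2j+1)-\frac{2j^2+4j-2}{2}=j^2+1.
\]

Let $L$ be the line $y_0=\dots=y_3=0$. Projection from $L$ identifies $\bP^5\setminus L$ with the total space of $\cO(1)^{\oplus2}$ over $\bP^3$. Since $C$ is embedded in $\bP^3$, the morphism $C\to\bP^1$ defines a line subbundle of the restriction of this bundle to $C$. Its total space is $X\setminus L$, which is therefore smooth. At the points of $L$, the surface $X$ is Cohen--Macaulay by Proposition~\ref{prop:CM}.
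\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
D.~Bayer and D.~Mumford.
What can be computed in algebraic geometry?
In \emph{Computational Algebraic Geometry and Commutative Algebra (Cortona, 1991)}, Cambridge University Press, 1993.

\bibitem{BV}
M.~Brodmann and W.~Vogel.
Bounds for the cohomology and the Castelnuovo regularity of certain surfaces.
\emph{Nagoya Math. J.} 131, 1993.

\bibitem{CCMPV}
G.~Caviglia, M.~Chardin, J.~McCullough, I.~Peeva, and M.~Varbaro.
Regularity of prime ideals.
\emph{Math. Z.} 291, 2019.

\bibitem{CH}
G.~Caviglia and K.~Hilmer.
Bounds for regularity of toric varieties in terms of multiplicity.
arXiv:2610.03368, 2026.

\bibitem{Choe}
J.~Choe.
Castelnuovo--Mumford regularity of unprojections and the Eisenbud--Goto regularity conjecture.
\emph{Int. Math. Res. Not.}, 2024.

\bibitem{EG}
D.~Eisenbud and S.~Goto.
Linear free resolutions and minimal multiplicity.
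\emph{J. Algebra} 88, 1984.

\bibitem{Fogarty}
J.~Fogarty.
On Noether's bound for polynomial invariants of a finite group.
\emph{Electron. Res. Announc. Amer. Math. Soc.} 7, 2001.

\bibitem{GLP}
L.~Gruson, R.~Lazarsfeld, and C.~Peskine.
On a theorem of Castelnuovo, and the equations defining space curves.
\emph{Invent. Math.} 72, 1983.

\bibitem{HK}
J.~I. Han and S.~Kwak.
Surface counterexamples to the Eisenbud--Goto conjecture.
\emph{Trans. Amer. Math. Soc.} 377, 2024.

\bibitem{Hoa}
L.~T. Hoa.
Finiteness of Hilbert functions and bounds for Castelnuovo--Mumford regularity of initial ideals.
\emph{Trans. Amer. Math. Soc.} 360, 2008.

\bibitem{Hochster}
M.~Hochster.
Contracted ideals from integral extensions of regular rings.
\emph{Nagoya Math. J.} 51, 1973.

\bibitem{Jouanolou}
J.-P. Jouanolou.
\emph{Th\'eor\`emes de Bertini et applications}.
Progress in Mathematics 42, Birkh\"auser, 1983.

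\bibitem{Laz}
R.~Lazarsfeld.
A sharp Castelnuovo bound for smooth surfaces.
\emph{Duke Math. J.} 55, 1987.

\bibitem{Lozovanu}
V.~Lozovanu.
Regularity of smooth curves in biprojective spaces.
\emph{J. Algebra} 322, 2009.

\bibitem{MP}
J.~McCullough and I.~Peeva.
Counterexamples to the Eisenbud--Goto regularity conjecture.
\emph{J. Amer. Math. Soc.} 31, 2018.

\bibitem{MPsurvey}
J.~McCullough and I.~Peeva.
The regularity conjecture for prime ideals in polynomial rings.
\emph{EMS Surv. Math. Sci.} 7, 2020.

\bibitem{MumCurves}
D.~Mumford.
\emph{Lectures on Curves on an Algebraic Surface}.
Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem{MumQuad}
D.~Mumford.
Varieties defined by quadratic equations.
In \emph{Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969)}, Cremonese, 1970.

\bibitem{Niu}
W.~Niu.
Castelnuovo--Mumford regularity bounds for singular surfaces.
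\emph{Math. Z.} 280, 2015.

\bibitem{Pinkham}
H.~Pinkham.
A Castelnuovo bound for smooth surfaces.
\emph{Invent. Math.} 83, 1986.

\bibitem{Shioda}
T.~Shioda.
On the Mordell--Weil lattices.
\emph{Comment. Math. Univ. St. Pauli} 39, 1990.

\bibitem{Vas}
W.~V. Vasconcelos.
The reduction number of an algebra.
\emph{Compositio Math.} 104, 1996.

\end{thebibliography}

\end{document}
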